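\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title[Marginals of random matrices with prescribed eigenvalues]
{Sharp Gaussian approximation for marginals of random matrices with prescribed eigenvalues}
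\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a uniformly random $n\times n$ real symmetric or complex Hermitian matrix with given eigenvalues. For typical spectra, E.\ Meckes and M.\ Meckes showed that all marginals of $A$ of dimension $d\ll\sqrt n$ are nearly Gaussian. We determine the true range and rate. If the normalized spectrum is bounded and $d\le n^{2-\eta}$, then the distance from any marginal to the Gaussian, in total variation or in the Wasserstein metrics, is bounded above and below in terms of finitely many cumulant tensors, with constants independent of the dimension. Consequently all marginals are asymptotically Gaussian exactly when $d\ll n^{2-4/\ell}$, where $\ell\ge3$ is the order of the first moment at which the spectrum departs from the semicircle law. We also prove a stronger Wasserstein bound valid for every spectrum, and give applications to random quantum states and to principal submatrices.
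\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a real diagonal $n\times n$ matrix $\Lambda$, and let $U$ be a Haar-distributed orthogonal or unitary matrix. Then $A=U\Lambda U^*$ is uniformly distributed among the self-adjoint matrices with the spectrum of $\Lambda$. E.\ Meckes and M.\ Meckes \cite{MM} discovered that low-dimensional marginals of $A$ forget this spectrum and resemble marginals of the GOE or GUE. In the typical case of a bounded spectrum, they proved this in the $L_1$-Wasserstein metric for all marginals of dimension $d\ll\sqrt n$.

In this paper we find where the phenomenon ends. For a bounded spectrum it always persists for $d\ll n^{2/3}$, even in total variation, and in general it goes no further. For the prototype of \cite{MM}, whose eigenvalues are evenly split between two opposite values, the exact range is $d\ll n$. These are the first two terms of a sequence of thresholds
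\[
n^{2/3},\quad n,\quad n^{6/5},\quad n^{4/3},\quad\dots,\quad n^{2-4/\ell},\quad\dots,
\]
and the one that applies is determined by how many moments the spectrum shares with the semicircle law. The thresholds follow from a two-sided estimate for each individual marginal.

We know of no earlier improvement of the bounds of \cite{MM} for general marginals, but sharp thresholds are known in neighboring models. Blocks of a Haar orthogonal matrix are treated in \cite{JM,Stewart}. A $k\times k$ Wishart matrix with $n$ degrees of freedom is close to the GOE exactly when $k^3\ll n$ \cite{BDER,JL}, and the ratios $k^\ell/n^{\ell-2}$ govern its successive non-Gaussian approximations \cite{CW}. For subsets of the entries of a Wishart matrix, Brennan, Bresler and Huang \cite{BBH} found criteria in terms of subgraph counts, which the tensors $T_k$ below resemble. The form of our two-sided estimate is modeled on the optimal fourth moment theorem of Nourdin and Peccati \cite{NP15} for a real variable in a Wiener chaos.

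Our proofs use Stein's method, with the expansion in iterated gradients of \cite{NP10,NP15} transplanted to the group. Cumulant expansions and relative Fisher information have also been combined recently by De and Kunisky \cite{DK}, in central limit theorems for random tensors. Here there are no independent summands to provide smoothness, and $A$ has no density. The main work is to show that small cumulants force the marginal map to be nondegenerate, and then to integrate by parts repeatedly with no loss in the dimension. The rest of this section states the results.

\subsection{Main results}

The two fields are treated together: let $\F=\R$ and $\beta=1$, or $\F=\C$ and $\beta=2$. The traceless matrices in the space $M_n^{sa}(\F)$ of self-adjoint matrices form a Euclidean space $\mathcal H_0$ of dimension $N=(n-1)(\beta n+2)/2$. We put $\nu=\beta n/2$ and $\widetilde H=H-\frac1n(\tr H)I$. An unadorned norm of a vector, matrix or tensor is the Euclidean (Hilbert--Schmidt) norm, $\norm{\cdot}_4$ is the Schatten norm, and $\sr(H)=\norm H^2/\norm H_{op}^2$.

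An affine change brings any nonscalar $\Lambda$ to the normalization
\[
\tr\Lambda=0,\qquad \tr\Lambda^2=n,
\]
which we assume throughout. Let $m_k=\frac1n\tr\Lambda^k$, and let $r_k$ be the corresponding free cumulants \cite{NS}. These are defined by requiring that $R(\theta)=\sum_{k\ge1}r_k\theta^{k-1}$ satisfy
\begin{equation}\label{E:R}
\sum_{j\ge0}m_j\theta^j(1+\theta R(\theta))^{-j-1}=1.
\end{equation}
Thus $r_3=m_3$, $r_4=m_4-2$ and $r_6=m_6-6r_4-3r_3^2-5$. The first $k$ moments are those of the semicircle law if and only if $r_3=\dots=r_k=0$.

Let $V\subseteq\mathcal H_0$ have orthonormal basis $B_1,\dots,B_d$, and set
\[
X_B=\sqrt{N/n}\,\tr AB,\qquad X=(X_{B_1},\dots,X_{B_d}),\qquad S=\sum_{i=1}^dB_i^2 .
\]
Then $X$ is the marginal studied in \cite{MM}; it has mean zero and identity covariance. We write $g$ for a standard Gaussian vector in $\R^d$, independent of $U$. The Wasserstein distances are $W_1\le W_2$, and the total variation distance is $d_{TV}\in[0,1]$.

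Our first result makes no assumption on the spectrum.

\begin{thm}\label{T:general}
There is an absolute constant $C$ such that, for all $\Lambda$ and $V$,
\[
W_2(X,g)\le C\,\frac{\norm\Lambda_4^2}{\norm\Lambda^2}\,\min\bigl\{d^{3/4},\norm S\bigr\}.
\]
\end{thm}

Comparison with \cite{MM} requires a correction. Theorems 1 and 2 of that paper (we refer to the arXiv version) assert that $W_1(X,g)\le C\sqrt n\,\sr(\Lambda)^{-1}\sum_i\sr(B_i)^{-1}$. This is too strong when the $B_i$ have large stable rank; a counterexample follows Proposition \ref{P:cumulants}. The Lipschitz estimate in the proof bounds $\norm{[A,B]}$ by $2\norm A_{op}\norm B_{op}$. With $2\norm A_{op}\norm B$ in its place, that proof gives
\begin{equation}\label{E:MM}
W_1(X,g)\le \frac{C\sqrt n}{\sr(\Lambda)}\Bigl(d\sum_i\frac1{\sr(B_i)}\Bigr)^{1/2},
\end{equation}
so the worst-case bound $Cd\sqrt n/\sr(\Lambda)$ of \cite{MM} is unaffected. We have
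\[
\frac{\norm\Lambda_4^2}{\norm\Lambda^2}\le\frac1{\sqrt{\sr(\Lambda)}}\le\frac{\sqrt n}{\sr(\Lambda)},
\qquad
\norm S\le\sum_i\norm{B_i}_4^2\le\Bigl(d\sum_i\frac1{\sr(B_i)}\Bigr)^{1/2}.
\]
Hence Theorem \ref{T:general} contains both \eqref{E:MM} and the separate result for rank one matrices in \cite[Theorem 4]{MM}, and it improves the worst-case bound to $Cd^{3/4}/\sqrt{\sr(\Lambda)}$.

For bounded spectra we can determine the distance itself. Let $\kappa_k\in(\R^d)^{\otimes k}$ be the $k$th cumulant tensor of $X$. From now on, $\dist$ denotes any one of $d_{TV}$, $\min\{1,W_1\}$ and $\min\{1,W_2\}$.

\begin{thm}\label{T:main}
Fix $M\ge1$, $\eta\in(0,1)$, $p>0$, and an integer $q\ge\max\{6,4(p+1)/\eta\}$. Suppose that $\norm\Lambda_{op}\le M$ and $d\le n^{2-\eta}$, and let $\eps=\sum_{k=3}^q\norm{\kappa_k}$. Then
\[
c\min\{1,\eps\}-Cn^{-p}\le\dist(X,g)\le C\eps+Cn^{-p},
\]
where $c,C>0$ depend only on $M,\eta,p,q$. Moreover, $d_{TV}(X,g)\to1$ along any sequence of such marginals for which $\eps\to\infty$.
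\end{thm}

The cumulants essentially factor into a contribution from $\Lambda$ and one from $V$. Let $T_k$ be the symmetric $k$-tensor on $V\cong\R^d$ with $T_k(B,\dots,B)=\tr B^k$, and let
\[
\delta=d^{1/4}n^{-1/2}\le1 .
\]

\begin{prop}\label{P:cumulants}
Let $k\ge3$ and $\norm\Lambda_{op}\le M$. Then $\norm{T_k}\le d^{k/4}$, and for $n\ge n_0(k,M)$,
\[
\bigl\lVert\kappa_k-(k-1)!\,\nu^{1-k/2}r_kT_k\bigr\rVert\le C(k,M)\,\delta^k .
\]
For $k=3$ we have more precisely $\kappa_3=(2+O(1/n))\,\nu^{-1/2}r_3T_3$.
\end{prop}

Thus $\eps$ is comparable to $\sum_{k=3}^q\abs{r_k}n^{1-k/2}\norm{T_k}$, up to an additive error $O(d/n^2)$. The appearance of free cumulants is familiar from the asymptotics of spherical integrals \cite{Collins,GM}.

For example, let one third of the eigenvalues equal $\sqrt2$ and the rest equal $-1/\sqrt2$, and take $d=1$ and $B_1=\Lambda/\sqrt n$. Then $r_3=1/\sqrt2$ and $T_3=1/\sqrt{2n}$, so $W_1(X,g)\ge c/n$ for large $n$. The bound stated in \cite{MM} would be $O(n^{-3/2})$.

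Optimizing over $V$ gives the exact worst-case rate.

\begin{thm}\label{T:worst}
Fix $M\ge1$, $\eta\in(0,1)$ and an integer $q\ge16/\eta$. If $\norm\Lambda_{op}\le M$, $1\le d\le n^{2-\eta}$ and $n\ge n_0$, then
\[
\sup_{\dim V=d}\dist(X,g)\asymp\min\Bigl\{1,\ \frac d{n^2}+\sum_{k=3}^q\abs{r_k}\frac{d^{k/4}}{n^{k/2-1}}\Bigr\},
\]
where $n_0$ and the implied constants depend only on $M,\eta,q$.
\end{thm}

The rate is $d^{3/4}/\sqrt n$ when $m_3$ is bounded away from zero, so the exponent $3/4$ in Theorem \ref{T:general} is optimal. For eigenvalues $\pm1$ the rate is $d/n$, compared with the bound $d/\sqrt n$ of \cite{MM}.

Say that a sequence of spectra has \emph{order} $\ell\ge3$ if $\norm\Lambda_{op}$ is bounded, $r_k=O(1/n)$ for $3\le k<\ell$, and $\liminf\abs{r_\ell}>0$. The normalized quantiles of any compactly supported, non-semicircular law with mean $0$ and variance $1$ have an order, namely that of the first moment which differs from the semicircular one.

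\begin{cor}\label{C:threshold}
For spectra of order $\ell$, $\sup_{\dim V=d}\dist(X,g)\to0$ if and only if $d\ll n^{2-4/\ell}$. If $d\gg n^{2-4/\ell}$, then $\sup_{\dim V=d}d_{TV}(X,g)\to1$.
\end{cor}

We do not obtain two-sided bounds for unbounded spectra, or for nearly semicircular spectra when $d=n^{2-o(1)}$.

\subsection{Marginals of random quantum states}

Suppose that $\F=\C$ and $\C^n=\C^s\otimes\C^t$ with $s\ge2$. A random density matrix $\sigma$ with prescribed eigenvalues is an affine function of a matrix $A$ as above. If $V=\{B\otimes I_t:\tr B=0\}$, then $X$ records the expectation values of all observables of the first subsystem. It is therefore the centered and rescaled reduced state $\tr_2\sigma$, and $g$ corresponds to a traceless $s\times s$ GUE matrix.

\begin{cor}\label{C:quantum}
Suppose that the spectra have order $\ell$ and that $t\ge n^\eta$ for a fixed $\eta>0$. For this $V$, $\dist(X,g)\to0$ if and only if $s\ll t^{\ell-2}$, and $d_{TV}(X,g)\to1$ if $s\gg t^{\ell-2}$.
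\end{cor}

When $s$ is a power of $2$, tensor products of Pauli matrices give an orthogonal basis of $V$ whose elements have stable rank $n$. So for eigenvalues $\pm1$, even marginals with such a basis can fail to be Gaussian once $d\gg n^{4/3}$.

\subsection{Principal submatrices}

Let $A_k$ be the upper-left $k\times k$ block of $A$, with $k\ge2$, and let $V$ consist of the traceless matrices supported on this block.

\begin{cor}\label{C:corner}
For spectra of order $\ell$, $\dist(X,g)\to0$ if and only if $k\ll n^{1-2/\ell}$. For arbitrary spectra, the spectral measure of $\sqrt{n/k}\,A_k$ converges weakly in probability to the standard semicircle law whenever $k\to\infty$ and $km_4/n\to0$.
\end{cor}

For bounded spectra, the second statement extends the range $k\ll n^{1/4}$ of \cite[Theorem 8]{MM} to the whole range $k\ll n$ predicted there.

\section{Integration by parts: proof of Theorem \ref{T:general}}

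In the real case we may take $U$ Haar-distributed on $\mathbb{SO}(n)$, since changing the sign of a column of $U$ does not change $A$. The conjugation action on $\mathcal H_0$ is irreducible, and Schur orthogonality on $\mathbb O(n)$ or $\mathbb U(n)$ gives, for self-adjoint $H$,
\begin{equation}\label{E:schur}
\E A^j=m_jI,\qquad \var\tr(A^jH)=N^{-1}\norm{\widetilde{\Lambda^j}}^2\norm{\widetilde H}^2 .
\end{equation}

For skew-adjoint $K$, let $\partial_K$ be the derivative along $U\mapsto e^{tK}U$, so that $\partial_KA=[K,A]$. Sums over $K$ run over an orthonormal basis of the skew-adjoint matrices, for the inner product $\Re\tr K^*K'$. Put
\[
L=\frac1{2\nu}\sum_K\partial_K^2,\qquad \Gamma(F,G)=\frac1{2\nu}\sum_K\partial_KF\,\partial_KG,
\]
so that $\E\Gamma(F,G)=-\E[F\,LG]$. Computing in the standard basis gives, for $W,W'\in M_n(\F)$,
\begin{equation}\label{E:magic}
\begin{split}
\sum_KKWK&=-\tfrac\beta2(\tr W)I+\tfrac{2-\beta}2W^t,\\
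\sum_K\tr(KW)\tr(KW')&=-\tfrac\beta2\tr(WW')+\tfrac{2-\beta}2\tr(W^tW').
\end{split}
\end{equation}
In particular, for self-adjoint $B$,
\begin{equation}\label{E:basic}
\sum_K[K,A]K=\nu A,\qquad LA^j=-(A^j-m_jI),\qquad \Gamma(\tr AB,F)=\frac1{2\nu}\partial_{[B,A]}F .
\end{equation}

We measure distances through the relative Fisher information
\[
\mathcal I(Y)=\E\norm{\nabla\log f(Y)}^2,
\]
where $f$ is the density of $Y$ with respect to the law of $g$. Let $Y=aX+bg$ with $a,b>0$ and $a^2+b^2=1$. Then $\mathcal I(Y)^{1/2}$ is the supremum of $\E[\ip Y{\phi(Y)}-\dv\phi(Y)]$ over smooth, compactly supported $\phi:\R^d\to\R^d$ with $\E\norm{\phi(Y)}^2\le1$. For such $\phi$ set $h(x)=\E\phi(ax+bg)$. Gaussian integration by parts gives
\begin{equation}\label{E:fisher}
\mathcal I(Y)^{1/2}=a\sup_\phi\E\bigl[\ip X{h(X)}-\dv h(X)\bigr].
\end{equation}
Parseval's identity for Hermite polynomials, $\sum_k\norm{\E\nabla^kF(g)}^2/k!=\E F(g)^2$, gives
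\begin{equation}\label{E:hermite}
\norm{\nabla^kh(X)}_{L^2}\le\sqrt{k!}\,(a/b)^k\qquad(k\ge0).
\end{equation}

Suppose that a random matrix $\Theta$ satisfies $\E[X_if(X)]=\sum_j\E[\Theta_{ij}\partial_jf(X)]$ for all smooth $f$. Then $\mathcal I(Y)^{1/2}\le a^2b^{-1}\norm{\Theta-I}_{L^2}$ by \eqref{E:fisher} and \eqref{E:hermite}. By \cite{OV}, $W_2(X,g)$ is at most the integral over $t>0$ of $\mathcal I(Y)^{1/2}$ with $a=e^{-t}$. This yields the inequality of Ledoux, Nourdin and Peccati \cite{LNP}:
\begin{equation}\label{E:LNP}
W_2(X,g)^2\le\E\norm{\Theta-I}^2 .
\end{equation}

There is much freedom in the choice of $\Theta$. The argument of \cite{MM} corresponds to taking $C_i=B_i/2$ below. We instead split each entry unequally between its row and its column, much as one charges an edge of a graph to its endpoint of smaller degree when counting triangles \cite{CN}.

\begin{proof}[Proof of Theorem \ref{T:general}]
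After conjugating $V$, we may assume that $S=\diag(s_1,\dots,s_n)$. Let $w_{uv}=\sum_i\abs{(B_i)_{uv}}^2$, so that $\sum_vw_{uv}=s_u$ and $\sum_us_u=d$. Set
\[
\omega=\sum_{u,v}w_{uv}\sqrt{s_us_v}.
\]
We first show that
\begin{equation}\label{E:omega}
d^2/n\le\omega\le\min\{d^{3/2},\norm S^2\}.
\end{equation}
The self-adjoint operator $\Phi:W\mapsto\sum_iB_iWB_i$ has matrix $\sum_iB_i\otimes\overline{B_i}$, so $\norm\Phi^2=d$. Hence $\omega=\ip{S^{1/2}}{\Phi(S^{1/2})}\le d^{3/2}$. The inequality $2\sqrt{s_us_v}\le s_u+s_v$ gives $\omega\le\norm S^2$. Two applications of Jensen's inequality give $\omega/d\ge\exp(\sum_u\frac{s_u}d\log s_u)\ge d/n$.

Define
\[
(C_i)_{uv}=\frac{s_v}{s_u+s_v}(B_i)_{uv},\qquad K_i=C_iA-AC_i^*,
\]
with $0/0=0$. Then $C_i+C_i^*=B_i$, and $K_i$ is skew-adjoint. By \eqref{E:basic}, the vector field $K_i$ has divergence
\[
\sum_K\partial_K\ip K{K_i}=-2\Re\sum_K\tr(C_i[K,A]K)=-\nu\tr AB_i .
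\]
Therefore $\E[\partial_{K_i}F]=\nu\E[F\tr AB_i]$ for smooth $F$. Taking $F=f(X)$ shows that \eqref{E:LNP} applies with
\[
\Theta_{ij}=\frac N{n\nu}\tr([K_i,A]B_j)=\frac N{n\nu}\Bigl(\tr A^2(B_jC_i+C_i^*B_j)-\tr AB_iAB_j\Bigr).
\]
Here $N/(n\nu)\le2$, and taking $f$ linear shows that $\E\Theta=I$. It remains to sum the variances of the two traces.

By \eqref{E:schur}, the first trace has variance at most $4nm_4N^{-1}\norm{B_jC_i}^2$. By the symmetry of $w$,
\[
\sum_{i,j}\norm{B_jC_i}^2=\sum_{u,v}w_{uv}\frac{s_us_v^2}{(s_u+s_v)^2}=\frac12\sum_{u,v}w_{uv}\frac{s_us_v}{s_u+s_v}\le\frac\omega4 .
\]

For the second trace we use the Weingarten formula \cite{CS}. It expresses a moment of degree $8$ in the entries of a Haar matrix from $\mathbb O(n)$ or $\mathbb U(n)$ as a sum over pairings of the row indices and pairings of the column indices, with coefficients $O(n^{-4})$. In $\E(\tr AB_iAB_j)^2$, each pairing of the columns contributes $0$, $(\tr\Lambda^2)^2=n^2$, or $\tr\Lambda^4\le n^2$. Each pairing of the rows contributes a product of traces of nonempty words in $B_i,B_j$. This product has modulus at most $1$, because these matrices are traceless and of norm one. So $\E(\tr AB_iAB_j)^2\le Cn^{-2}$ (which is trivial for bounded $n$).

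Altogether, $W_2(X,g)^2\le C(m_4\omega/n+d^2/n^2)$. Since $m_4\ge1$ and $m_4/n=\norm\Lambda_4^4/\norm\Lambda^4$, the theorem follows from \eqref{E:omega}.
\end{proof}

\section{Cumulant expansions: proof of Proposition \ref{P:cumulants}}

In this section and the next two, $\norm\Lambda_{op}\le M$ and $n$ is large. Constants may depend on $M,\eta,p,q$ and on the order $k$ of the tensor under discussion.

For arbitrary $H_1,H_2,\dots\in\mathcal H_0$, define $\Gamma_1(H_1)=X_{H_1}$ and
\[
\Gamma_{k+1}(H_1,\dots,H_{k+1})=\Gamma\bigl(X_{H_{k+1}},\,-L^{-1}(\Gamma_k-\E\Gamma_k)(H_1,\dots,H_k)\bigr).
\]
Restricting the arguments to $V$ makes $\Gamma_k$ a random element of $(\R^d)^{\otimes k}$. By the chain rule,
\[
\E[\Gamma_k(\cdots)f(X)]=\E\Gamma_k(\cdots)\,\E f(X)+\sum_j\E[\Gamma_{k+1}(\cdots,B_j)\partial_jf(X)].
\]
Iterate this, starting from $\E[X_if(X)]$. With $f(x)=e^{\ip\theta x}$, comparison of Taylor coefficients in $\partial_i\log\E e^{\ip\theta X}$ shows that
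\begin{equation}\label{E:gamma-kappa}
\kappa_k(B',B,\dots,B)=(k-1)!\,\E\Gamma_k(B',B,\dots,B)\qquad(B,B'\in V).
\end{equation}
Since derivative tensors are symmetric, the same iteration gives, for smooth $h:\R^d\to\R^d$,
\begin{equation}\label{E:expansion}
\E\bigl[\ip X{h(X)}-\dv h(X)\bigr]=\sum_{k=3}^q\frac{\E\ip{\kappa_k}{\nabla^{k-1}h(X)}}{(k-1)!}+\E\ip{\Gamma_{q+1}}{\nabla^qh(X)} .
\end{equation}

To estimate $\Gamma_k$ we use the fact that, to leading order, $L$ acts triangularly on products of traces; compare \cite{Cebron,DHK}. A \emph{monomial of order $k$} is a formal product of normalized traces $\frac1n\tr W$ of cyclic words in $A,H_1,\dots,H_k$, subject to three conditions: every word contains some $H_j$, each $H_j$ occurs exactly once in the product, and $A$ occurs at most $k$ times. The number of monomials depends only on $k$. A monomial is \emph{constant} if $A$ does not occur in it.

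\begin{lemma}\label{L:monomials}
The function $n^{k/2-2}\Gamma_k$ is a linear combination of monomials of order $k$, and $n^{k/2-2}\E\Gamma_k$ is a linear combination of constant monomials. The coefficients are bounded and do not depend on the $H_j$.
\end{lemma}

\begin{proof}
Call a maximal run of $A$'s in a cyclic word a block. Let $w$ be a monomial with $b$ blocks and $l$ traces. Expand $Lw$ by the Leibniz rule, using $\partial_KA^j=[K,A^j]$ on each block. There are three kinds of terms.

If both derivatives fall on one block $A^j$, then by \eqref{E:basic} we get $-w+m_jw'$, where $w'$ is $w$ with that block deleted.

If they fall on distinct blocks of one trace, we get terms $\pm\frac1{2\nu n}\sum_K\tr(KWKW')$, where $W$ and $W'$ each contain some $H_j$. By \eqref{E:magic}, this produces $\mp\frac12$ times a monomial with $l+1$ traces and at most $b$ blocks, plus $O(1/n)$ times a monomial.

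If they fall on different traces, \eqref{E:magic} produces monomials with coefficients $O(n^{-2})$.

So $L$ is represented on the formal span of the monomials by a matrix $L_0+O(1/n)$, where $L_0w+bw$ is a bounded combination of monomials with a strictly smaller value of $b-l$. Modulo constant monomials, $L_0$ is triangular with bounded entries and with diagonal entries at most $-1$. Hence $L_0+O(1/n)$ has a bounded inverse on this quotient for large $n$. Thus for each $w$ there is a bounded combination $F$ of monomials such that $w+LF$ is a bounded combination of constant monomials. Taking expectations identifies the latter as $\E w$. It follows that $F$ equals $-L^{-1}(w-\E w)$ up to an additive constant.

Now use induction on $k$. We have $\Gamma_1=\sqrt{Nn}\cdot\frac1n\tr AH_1$. By \eqref{E:basic}, the operation $\Gamma(X_H,\cdot)$ replaces one occurrence of $A$ at a time by $[[H,A],A]$, and multiplies by $\sqrt{N/n}/(2\nu)=O(n^{-1/2})$. This gives the inductive step.
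\end{proof}

For $j\ge2$, since $\norm\Phi^2=d$,
\begin{equation}\label{E:cycle}
\sum_{i_1,\dots,i_j}\abs{\tr(A^{a_1}B_{i_1}\cdots A^{a_j}B_{i_j})}^2=\tr\prod_{u=1}^j\bigl((A^{a_u}\otimes\overline{A^{a_u}})\Phi\bigr)\le M^{2\sum a_u}d^{j/2}.
\end{equation}
For $j=1$ the left side is at most $M^{2a_1}n$. So a monomial of order $k\ge2$, viewed as a tensor on $V$, has norm at most $Cn^{-1}d^{k/4}$ if it has one trace, and at most $Cn^{-l/2}d^{k/4}$ if it has $l\ge2$ traces. Lemma \ref{L:monomials} now gives the pointwise bound
\begin{equation}\label{E:remainder}
\norm{\Gamma_k}\le Cn\delta^k\qquad(k\ge2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:cumulants}]
Symmetrization does not increase norms, so $\norm{T_k}\le d^{k/4}$ for $k\ge2$ by \eqref{E:cycle}. By \eqref{E:gamma-kappa} and Lemma \ref{L:monomials}, for every $B\in\mathcal H_0$ the $k$th cumulant of $X_B$ is
\begin{equation}\label{E:partitions}
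\sum_{\pi=(k_1,\dots,k_l)}c_\pi\,n^{2-l-k/2}\prod_{j=1}^l\tr B^{k_j}.
\end{equation}
Here $\pi$ runs over the partitions of $k$ into parts of size at least $2$, and the $c_\pi$ are bounded and independent of $B$. On $V$, the terms with $l\ge2$ define a tensor of norm at most $C\delta^k$. There are no such terms if $k=3$.

To find $c_{(k)}$, take $B=e_1e_1^*-I/n$. Then \eqref{E:partitions} equals $n^{1-k/2}(c_{(k)}+O(1/n))$, and $X_B=\sqrt{N/n}\,Y_1$, where $Y_j=(A^j)_{11}$. By \eqref{E:basic}, $LY_j=m_j-Y_j$ and $\Gamma(Y_1,Y_j)=(Y_{j+1}-Y_1Y_j)/\nu$. Hence the functions $y_j(\theta)=\E[Y_je^{\nu\theta Y_1}]/\E e^{\nu\theta Y_1}$ satisfy
\[
y_j+\frac\theta\nu\,y_j'=m_j+\theta(y_{j+1}-y_1y_j),\qquad y_0=1 .
\]
These equations determine the Taylor coefficients recursively, and deleting the term $\theta y_j'/\nu$ changes each coefficient by $O(1/n)$. Without that term they read $y_j=(m_j+\theta y_{j+1})/(1+\theta y_1)$. Iterating from $y_0=1$ then gives \eqref{E:R}, with $y_1$ in the role of $R$.

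The coefficient of $\theta^{k-1}$ in the true $y_1$ is therefore $r_k+O(1/n)$. Equivalently, the $k$th cumulant of $Y_1$ is $(k-1)!\,\nu^{1-k}(r_k+O(1/n))$. For $k=3$ the recursion gives exactly $2m_3/((\nu+1)(\nu+2))$. Since $N/n=\nu(1+O(1/n))$ and $\tr B^k=1+O(1/n)$, both claims follow.
\end{proof}

\section{Small cumulants force nondegeneracy}

To remove the derivatives from $h$ in \eqref{E:expansion}, we need to invert the matrix
\[
\tau_{ij}=\Gamma(X_i,X_j)=\frac N{\beta n^2}\ip{[A,B_i]}{[A,B_j]},
\]
which satisfies $0\le\tau\le4M^2I$. This is not always possible. For instance, if $A^2=I$ then the first row of $A$ lies on a sphere. We show that any such degeneracy is detected by a cumulant of order at most six.

\begin{prop}\label{P:nondegenerate}
There are $c_0,c,n_0>0$, depending only on $M$ and $\eta$, such that if $n\ge n_0$, $d\le n^{2-\eta}$ and $\norm{\kappa_3}+\norm{\kappa_4}+\norm{\kappa_6}\le c_0$, then
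\[
\Prob[\tau\ge c_0I]\ge1-e^{-n^c}.
\]
\end{prop}

We begin with a deterministic lemma.

\begin{lemma}\label{L:heavy}
\textup{(i)} $\norm{T_4}\ge\norm S_{op}^2/(6n)$.

\textup{(ii)} If $n$ is large and $S$ has at least $n^{2/5}$ eigenvalues exceeding $n^{39/40}$, then $\norm{T_4}\ge n$ and $\norm{T_6}\ge n^2$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto the top $\rho$ eigenvectors of $S$. Replace $V$ by the orthogonal complement in $V$ of $\{B\in V:BP=0\}$. This leaves $SP$ unchanged and does not increase $\norm{T_k}$, and afterwards $d\le2\rho n$.

For (i), take $\rho=1$. By the Jensen and Cauchy--Schwarz inequalities,
\[
\tr S^2\le\E\tr\Bigl(\sum_ig_iB_i\Bigr)^4=3\sum_{i,j}T_4(B_i,B_i,B_j,B_j)\le3d\norm{T_4}\le6n\norm{T_4}.
\]

For (ii), take $\rho=\lceil n^{2/5}\rceil$ and $k\in\{4,6\}$. We have
\[
k!\,\norm{T_k}^2=\sum_{\pi}\ \sum_{i_1,\dots,i_k}\tr(B_{i_1}\cdots B_{i_k})\,\overline{\tr(B_{i_{\pi(1)}}\cdots B_{i_{\pi(k)}})},
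\]
where $\pi$ runs over permutations of $\{1,\dots,k\}$. A rotation contributes $\tr\Phi^k\ge\norm\Phi_{op}^k$, and
\[
\norm\Phi_{op}\ge\frac{\ip{\Phi(I)}P}{\sqrt{\rho n}}\ge\sqrt{\rho n}\;n^{-1/40}.
\]
A reflection contributes $\tr(\sum_iB_i\otimes B_i)^k\ge0$.

For any other $\pi$, some two positions are adjacent in the first trace but not in the second. The inner sum is a complete contraction of $k$ copies of the four-index tensor $\sum_iB_i\otimes\overline{B_i}$, and those two copies share exactly one index. Contracting it gives $\sum_{i,j}B_iB_j\otimes\overline{B_i}\otimes\overline{B_j}$. This has squared norm $\tr S^2\le nd$, since $S\le nI$ by Bessel's inequality. No index now occurs twice in the same tensor, so repeated use of the Cauchy--Schwarz inequality bounds the contraction by the product of the norms. That product is at most $\sqrt{nd}\,d^{(k-2)/2}\le C(\rho n)^{k/2}n^{-1/5}$.

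Since $k/40<1/5$, we conclude that $\norm{T_k}^2\ge c(\rho n)^{k/2}n^{-k/40}\ge cn^{27k/40}$. The exponent is $2.7$ for $k=4$ and $4.05$ for $k=6$.
\end{proof}

We will use the following known facts. For $n\ge3$, Haar measure on $\mathbb{SO}(n)$ or $\mathbb U(n)$ satisfies a logarithmic Sobolev inequality with respect to $\Gamma$, with an absolute constant \cite[Chapter 5]{Meckes}. It therefore satisfies the Poincar\'e inequality $\var F\le C\E\Gamma(F,F)$, and $1$-Lipschitz functions of $U$ satisfy $\Prob[\abs{F-\E F}\ge u]\le2e^{-cnu^2}$.

We also need a matrix version. Let $F(x,y)$ be a real bilinear form, depending polynomially on $A$, on Euclidean spaces $E,E'$ with orthonormal bases $(x_i),(y_j)$. Suppose that for all $U$ and all unit vectors $x,y$,
\[
\sum_{j,K}(\partial_KF(x,y_j))^2\le v\qquad\text{and}\qquad\sum_{i,K}(\partial_KF(x_i,y))^2\le v .
\]
The theorem of Huang and Tropp \cite[Theorem 2.7]{HT}, applied to the self-adjoint dilation of $F$, deduces from the Poincar\'e inequality that
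\begin{equation}\label{E:HT}
\Prob\bigl[\norm{F-\E F}_{op}\ge Cu\sqrt{v/n}\bigr]\le6(\dim E+\dim E')e^{-u}\qquad(u>0).
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:nondegenerate}]
Let $\gamma=\min\{\eta/2,1/40\}$. Let $P$ be the spectral projection of $S$ for $(n^{1-\gamma},\infty)$, let $\rho$ be its rank, and let $Q=I-P$. For $B\in V$ write $B^\circ=QBQ$. Since $\tr S=d\le n^{2-2\gamma}$,
\begin{equation}\label{E:light}
\rho\le n^{1-\gamma},\qquad\sum_i(B_i^\circ)^2\le QSQ\le n^{1-\gamma}I .
\end{equation}
Let $\pi$ be the orthogonal projection of $M_n^{sa}(\F)$ onto $V$, and let $\pi^\perp$ be its complement. For self-adjoint $Z$, put $\psi_Z=\norm{\pi^\perp(AZ+ZA-m_3Z)}$.

\emph{Step 1: a good event.} Let $\xi=n^{-\gamma/5}$. We claim that with probability at least $1-e^{-n^c}$, the following hold for $1\le j\le4$ and all unit $B\in V$:
\begin{enumerate}
\item[(a)] $\norm{PA^jP-m_jP}_{op}\le\xi$;
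\item[(b)] $\norm{PA^jB^\circ}\le\xi$;
\item[(c)] $\bigl|\norm{[A,B^\circ]}^2-2\norm{B^\circ}^2\bigr|\le\xi$;
\item[(d)] if $\rho\le n^{2/5}$, then $\abs{\psi_Z-(\E\psi_Z^2)^{1/2}}\le\xi\norm Z$ for all self-adjoint $Z=PZP$.
\end{enumerate}
For (a)--(c), apply \eqref{E:HT} to the forms
\[
\Re\ip{A^jx}y,\qquad\Re\tr(PA^jB^\circ W),\qquad\ip{[A,B^\circ]}{[A,H^\circ]},
\]
where $x,y$ lie in the range of $P$, $W\in M_n(\F)$, and $B,H\in V$. The norms of their gradients $(\partial_KF)_K$ are at most
\[
C\norm x\norm y,\qquad C\norm{B^\circ WP},\qquad C\bigl(\norm{B^\circ H^\circ}+\norm{B^\circ AH^\circ}\bigr),
\]
respectively. By \eqref{E:light} we may take $v=Cn^{1-\gamma}$ in each case, and $u=n^{\gamma/4}$ gives deviations of at most $Cn^{-\gamma/4}$. The means are as required. Indeed, $\E PA^jB^\circ=m_jPB^\circ=0$, while \eqref{E:schur} and \eqref{E:basic} give
\[
\E\norm{[A,B^\circ]}^2=\frac{\beta n^2}N\Bigl(\norm{B^\circ}^2-\frac{(\tr PB)^2}n\Bigr)=2\norm{B^\circ}^2+O(n^{-\gamma}).
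\]

For (d), note that for unit $Z$ the function $\psi_Z$ is $C$-Lipschitz in both $U$ and $Z$. For fixed $Z$, it is within $n^{-1/20}$ of $(\E\psi_Z^2)^{1/2}$ except with probability $2e^{-cn^{9/10}}$. A $1/n$-net of the relevant unit sphere has at most $e^{Cn^{4/5}\log n}$ points, so a union bound proves (d).

It now suffices to show that $\tau\ge c_0I$ on this event. Suppose that no $c_0,n_0$ work. Then there is a sequence of examples with $n\to\infty$ and $\norm{\kappa_3}+\norm{\kappa_4}+\norm{\kappa_6}\to0$, together with matrices $A$ satisfying (a)--(d) and unit vectors $B\in V$, such that $\norm{[A,B]}\to0$. Since $\delta\to0$, Proposition \ref{P:cumulants} gives
\begin{equation}\label{E:small}
\abs{r_k}\,\norm{T_k}=o(n^{k/2-1})\qquad(k=3,4,6).
\end{equation}
Write $W\approx W'$ if $\norm{W-W'}\to0$ along the sequence.

\emph{Step 2: the form of $B$.} The self-adjoint matrix $\Xi=[A,[A,B^\circ]]$ satisfies $P\Xi\approx0$ by (b), so $\Xi\approx Q\Xi Q$. By (c),
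\[
o(1)=\ip{[A,B]}{[A,B^\circ]}=\tr B\Xi=\tr B^\circ\Xi+o(1)=2\norm{B^\circ}^2+o(1).
\]
Thus $QB\approx QBP$. Let $Z=\frac12P(AB+BA)P$. Using $AB\approx BA$ and (a), we get $QABP\approx QBPAP\approx0$, and so $ABP\approx Z$. Also $PAZ\approx0$ by (a), and therefore
\[
AZ\approx QAZ\approx QA^2BP\approx QBPA^2P\approx QBP .
\]
This shows that $BP\approx PBP+AZ$. Multiply on the left by $PA^2$. The left side becomes $PA^2BP\approx PAZ\approx0$, so (a) gives $PBP\approx-m_3Z$. Consequently
\begin{equation}\label{E:form}
B\approx AZ+ZA-m_3Z,\qquad Z\approx ABP\approx(A^2-m_3A)Z .
\end{equation}
The first relation and the definition of $Z$ show that $c\le\norm Z\le M$. The second, together with (a), shows that
\[
\tfrac1n\tr(\Lambda^2-m_3\Lambda-I)^2\to0 .
\]

\emph{Step 3: a contradiction.} Pass to a subsequence on which $m_3\to a$. The last display implies that $m_{j+2}=am_{j+1}+m_j+o(1)$ for each $j$. Hence
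\[
r_3\to a,\qquad r_4\to a^2-1,\qquad r_6\to a^4-6a^2+2 .
\]
The last two limits cannot both vanish. So \eqref{E:small} and Lemma \ref{L:heavy}(ii) give $\rho\le n^{2/5}$ eventually, and (d) applies.

Since $B\in V$, we have $\psi_Z\to0$ by \eqref{E:form}. Let $J_Z$ be the self-adjoint operator $H\mapsto HZ+ZH$ on $M_n^{sa}(\F)$. By (d) and \eqref{E:schur}, with $Z$ held fixed in the expectation,
\[
\E\psi_Z^2=\frac nN\norm{\pi^\perp J_Z|_{\mathcal H_0}}^2+m_3^2\norm{\pi^\perp Z}^2\to0 .
\]
The space $\mathcal H_0$ has codimension one and $\norm{J_Z}_{op}\le2M$, so $\norm{\pi^\perp J_Z}^2=o(n)$. The eigenvalues of $J_Z$ are the sums of two eigenvalues of $Z$, which gives $n\norm Z^2\le\norm{J_Z}^2\le4n\norm Z^2$ for every self-adjoint $Z$. It follows that
\begin{equation}\label{E:J}
\norm{\pi J_Z\pi}^2\ge\norm{J_Z}^2-2\norm{\pi^\perp J_Z}^2\ge cn .
\end{equation}

If $a\ne0$, then $\pi Z\approx Z$, so also $\norm{\pi J_{\pi Z}\pi}^2\ge cn$. The matrix of this operator on $V$ is $2T_3(\pi Z,B_i,B_j)$. Hence $\norm{T_3}\ge c\sqrt n$, contradicting \eqref{E:small}.

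If $a=0$, then $r_4\to-1$. By \eqref{E:J}, $cn\le\sum_i\norm{J_ZB_i}^2\le4\norm S_{op}\norm Z^2$. Lemma \ref{L:heavy}(i) then gives $\norm{T_4}\ge cn$, again contradicting \eqref{E:small}.
\end{proof}

\section{Two-sided bounds: proof of Theorem \ref{T:main}}

We will invert $\tau$ by a Neumann series. Its terms are polynomials in $A$, whose derivatives are controlled by their degrees.

\begin{lemma}\label{L:polynomials}
On the space of polynomials in $A$ of degree at most $D$, the spectrum of $-L$ lies in $[0,D^2]$, and $\norm F_{L^\infty}\le n^D\norm F_{L^2}$.
\end{lemma}

\begin{proof}
Such a polynomial has the form $\ip v{(1\oplus A)^{\otimes D}}$ with $v\in(\R\oplus\mathcal H_0)^{\otimes D}$. Let $\mathrm{ad}_K^{(j)}$ denote the action of $K$ on the $j$th tensor factor. Then $-L$ acts on $v$ through the symmetric operator with quadratic form $\frac1{2\nu}\sum_K\norm{\sum_j\mathrm{ad}_K^{(j)}v}^2$. By the Cauchy--Schwarz inequality and \eqref{E:magic}, this is at most $D^2\norm v^2$.

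For the second claim, the sum of the squares of an orthonormal basis of the space is invariant under the group. It is therefore constant, equal to the dimension, which is at most $(N+1)^D\le n^{2D}$.
\end{proof}

For a Lipschitz function $T$ of $A$ with values in $\R^d$, let
\[
\mathcal DT=-\frac1{2\nu}\sum_{K,i}\partial_K(T_i\,\partial_KX_i).
\]
Then $\E[F\,\mathcal DT]=\E\sum_iT_i\Gamma(X_i,F)$, and in particular
\begin{equation}\label{E:IBP}
\E\ip{\tau T}{\nabla f(X)}=\E[f(X)\,\mathcal DT].
\end{equation}
If $T$ is a polynomial of degree at most $D$, then $\mathcal DT$ has degree at most $D+1$. Taking $F=\mathcal DT$ and using Lemma \ref{L:polynomials} and $\tau\le4M^2I$ gives
\begin{equation}\label{E:divergence}
\norm{\mathcal DT}_{L^2}\le2M(D+1)\norm T_{L^2}.
\end{equation}
For tensor-valued $T$ we let $\tau$ and $\mathcal D$ act on the last index. Summing squares over the other indices shows that \eqref{E:divergence} and the $L^\infty$ bound of Lemma \ref{L:polynomials} still hold.

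\begin{proof}[Proof of Theorem \ref{T:main}]
Because of the terms $Cn^{-p}$, we may assume that $n$ is large.

\emph{The upper bound.} We may also assume that $\eps\le c_0$, so that Proposition \ref{P:nondegenerate} applies. Let $Y_\theta=X\cos\theta+g\sin\theta$.

We first show that a polynomially small amount of noise is harmless. Let $\chi\in[0,1]$ be a fixed Lipschitz function of the least eigenvalue of $\tau$, equal to $0$ below $c_0/2$ and to $1$ above $c_0$. Let $f$ be smooth and compactly supported, with $\abs f\le1$. Applying \eqref{E:IBP} conditionally on $g$ gives, for $0\le\theta\le\pi/4$,
\[
\Bigl|\frac{d}{d\theta}\E[\chi f(Y_\theta)]\Bigr|=\frac1{\cos\theta}\Bigl|\E\Bigl[f(Y_\theta)\,\mathcal D\Bigl(\chi\tau^{-1}\frac{dY_\theta}{d\theta}\Bigr)\Bigr]\Bigr|\le Cn^{C_1}.
\]
Here $C_1\ge1$ is absolute: $\norm{\tau^{-1}}_{op}\le2/c_0$ on the support of $\chi$, and the number of terms and the derivatives of $X$ and $\tau$ are bounded by fixed powers of $n$. So for $\theta=n^{-p-C_1}$ and $Y=Y_\theta$,
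\begin{equation}\label{E:noise}
d_{TV}(X,Y)\le Cn^{-p},\qquad W_2(X,Y)\le\theta\sqrt d\le n^{-p}.
\end{equation}

Let $h$ be as in \eqref{E:fisher} for this $Y$, and let $J=\lceil\log^2n\rceil$. We claim that for $0\le k\le q$ and every $(\R^d)^{\otimes(k+1)}$-valued polynomial $T$ of degree at most $D\le2J(q+1-k)$,
\begin{equation}\label{E:smoothing}
\abs{\E\ip T{\nabla^kh(X)}}\le C(D+1)^k\norm T_{L^2}.
\end{equation}
For $k=0$ this follows from \eqref{E:hermite}. For the inductive step, let $\mathcal R=I-\tau/(4M^2)$ and $\lambda=1-c_0/(4M^2)$. We always have $0\le\mathcal R\le I$, and $\mathcal R\le\lambda I$ outside an event of probability $e^{-n^c}$. Since $D=O(\log^2n)$, Lemma \ref{L:polynomials} gives
\[
\norm{\mathcal R^jT}_{L^2}\le\bigl(\lambda^j+n^De^{-n^c/2}\bigr)\norm T_{L^2}\le2\lambda^j\norm T_{L^2}\qquad(0\le j\le J).
\]
Write $T=\frac1{4M^2}\sum_{j<J}\tau\mathcal R^jT+\mathcal R^JT$. By \eqref{E:IBP},
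\[
\E\ip T{\nabla^kh(X)}=\frac1{4M^2}\sum_{j<J}\E\ip{\mathcal D(\mathcal R^jT)}{\nabla^{k-1}h(X)}+\E\ip{\mathcal R^JT}{\nabla^kh(X)}.
\]
The last term is at most $\norm T_{L^2}$ in modulus by \eqref{E:hermite}, because $\lambda^J$ decays faster than any power of $n$. The polynomial $\mathcal D(\mathcal R^jT)$ has degree at most $D+2j+1\le D+2J$. By the inductive hypothesis and \eqref{E:divergence}, the sum is at most
\[
C\sum_{j\ge0}(D+2j+2)^k\lambda^j\norm T_{L^2}\le C(D+1)^k\norm T_{L^2}.
\]
This proves \eqref{E:smoothing}.

Apply \eqref{E:smoothing} to each term of \eqref{E:expansion}. The tensor $\Gamma_{q+1}$ has degree at most $q+1$, and $\norm{\Gamma_{q+1}}\le Cn^{1-q\eta/4}\le Cn^{-p}$ by \eqref{E:remainder}. Hence \eqref{E:fisher} gives
\begin{equation}\label{E:information}
\mathcal I(Y)^{1/2}\le C(\eps+n^{-p}).
\end{equation}
By the Gaussian logarithmic Sobolev inequality, the relative entropy of $Y$ with respect to $g$ is at most $\mathcal I(Y)/2$. The inequalities of Pinsker and Talagrand then bound $d_{TV}(Y,g)$ and $W_2(Y,g)$ by $\mathcal I(Y)^{1/2}$ (see \cite{BGL}). Together with \eqref{E:noise}, this proves the upper bound.

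\emph{The lower bound.} Now let $\eps$ be arbitrary. Put $Z=Y_{\pi/4}$ and $t=d_{TV}(Z,g)$. If $\abs f\le1$, then $x\mapsto\E f((x+g)/\sqrt2)$ is bounded by $1$ and is $1$-Lipschitz. Hence $t\le\dist(X,g)$, and it suffices to bound $t$ from below.

Let $u,v$ be the densities of $Z,g$, and let $\mathsf H^2=\int(\sqrt u-\sqrt v)^2$. The quantity $\mathsf H^2$ is at most the relative entropy, which decreases along the Ornstein--Uhlenbeck flow from $Y$ to $Z$. Using \eqref{E:information} when $\eps\le c_0$, and $\mathsf H^2\le2$ otherwise, we obtain
\begin{equation}\label{E:hellinger}
\mathsf H\le C\bigl(\min\{1,\eps\}+n^{-p}\bigr).
\end{equation}

Let $b_k$ be the supremum of $\abs{\E F(Z)-\E F(g)}$ over polynomials $F$ of degree at most $k$ with $\E F(g)^2\le1$. In the formal identity
\[
\E e^{\ip xZ-\norm x^2/2}=\exp\sum_{k\ge3}2^{-k/2}\ip{\kappa_k}{x^{\otimes k}}/k!,
\]
the $k$th Taylor coefficient of the left side is a multiple of the mean of a Hermite tensor. For $k\ge1$ it therefore has norm at most $Cb_k$. Taking logarithms gives
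\begin{equation}\label{E:b}
\eps\le C(b_q+b_q^q).
\end{equation}
So there is a polynomial $F$ of degree at most $q$ with $\E F(g)=0$, $\E F(g)^2=1$ and $\E F(Z)\ge c\min\{1,\eps\}$.

The logarithmic Sobolev inequality for $(U,g)$ implies hypercontractivity \cite{BGL}. By Lemma \ref{L:polynomials}, $F(Z)$ lies in a bounded part of the spectrum of the product generator. Hence $\norm{F(Z)}_{L^4}\le C\norm{F(Z)}_{L^2}$, and likewise $\norm{F(g)}_{L^4}\le C$. By the Paley--Zygmund inequality, $\abs{F(Z)}\ge\frac12\norm{F(Z)}_{L^2}$ with probability at least some constant $c_1>0$.

If $t\ge c_1/2$ we are done. Otherwise $\abs{F(g)}\ge\frac12\norm{F(Z)}_{L^2}$ with probability at least $c_1/2$. This forces $\norm{F(Z)}_{L^2}\le C$, and so $\norm{F(Z)}_{L^4}\le C$. For any $\alpha>0$, the Cauchy--Schwarz inequality now gives
\[
c\min\{1,\eps\}\le\int F(u-v)\le2\alpha t+\mathsf H\Bigl(2\int_{\abs F>\alpha}F^2(u+v)\Bigr)^{1/2}\le2\alpha t+\frac{C\mathsf H}\alpha .
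\]
By \eqref{E:hellinger}, choosing $\alpha$ to be a large constant proves the lower bound.

\emph{The last assertion.} Since $\tau\le4M^2I$, the vector $Z$ satisfies the Poincar\'e inequality $\var F(Z)\le C\E\norm{\nabla F(Z)}^2$. Also $\E\norm{\nabla F(g)}^2\le k\E F(g)^2$ if $F$ has degree at most $k$. Induction on $k$, applied to the partial derivatives of $F$, therefore gives
\[
\var F(Z)\le C(1+b_{k-1})^2\,\E F(g)^2,\qquad\E F(Z)^2\le C(1+b_k)^2\,\E F(g)^2 .
\]
If $\eps\to\infty$, then $b_q\to\infty$ by \eqref{E:b}. Every subsequence thus has a further subsequence on which, for some $k$, $b_{k-1}$ is bounded and $b_k\to\infty$. Along it there are polynomials $F$ for which $F(Z)$ and $F(g)$ have bounded variances while the difference of their means diverges. Chebyshev's inequality gives $t\to1$, and hence $d_{TV}(X,g)\to1$.
\end{proof}

\section{Extremal marginals: proofs of Theorem \ref{T:worst} and the corollaries}

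For $j\ge3$, let $V_j$ be the span of the matrices $(e_ue_v^*+e_ve_u^*)/\sqrt2$ with $u<v\le j$. The trace of a product of $k\ge3$ of these matrices is nonnegative, and it is at least $2^{-k/2}$ if they are the successive edges of a closed walk. The complete graph on $j$ vertices has $(j-1)^k+(-1)^k(j-1)$ closed walks of length $k$, and at most two of them share a sequence of edges. Since $\norm{T_k}$ increases with $V$,
\begin{equation}\label{E:clique}
\norm{T_k}\ge c_k\,j^{k/2}\qquad\text{whenever }V\supseteq V_j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:worst}]
By Theorem \ref{T:main} with $p=3$, it suffices to show that
\[
\eps^*:=\sup_{\dim V=d}\eps\asymp\delta^4+\sum_{k=3}^q\abs{r_k}n\delta^k .
\]
The upper bound is immediate from Proposition \ref{P:cumulants}.

For the lower bound, there is a $d$-dimensional $V$ with $\norm{T_k}\ge cd^{k/4}$ for $3\le k\le q$. For $d\ge3$ this follows from \eqref{E:clique}, and for $d\le2$ we let $V$ contain $\diag(2,-1,-1,0,\dots,0)$. Proposition \ref{P:cumulants} then gives $\eps^*\ge c\sum_k\abs{r_k}n\delta^k-C\delta^4$.

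It remains to show that $\eps^*\ge\delta^4$. If $V$ is a uniformly random $d$-dimensional subspace of $\mathcal H_0$, then $\norm X$ is distributed as the length of the first $d$ coordinates of a uniform point on the sphere of radius $\sqrt N$ in $\R^N$. So the average over $V$ of
\[
\sum_{i,j}\kappa_4(B_i,B_i,B_j,B_j)=\E\norm X^4-d(d+2)
\]
is $-2d(d+2)/(N+2)$. The left side has modulus at most $d\norm{\kappa_4}$. Thus some $V$ has $\norm{\kappa_4}\ge2(d+2)/(N+2)\ge d/n^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:threshold}]
The distances increase with $V$, so we may assume that $d\le n^{2-2/\ell}$. In Theorem \ref{T:worst}, the term $d/n^2$ and the terms with $k<\ell$ tend to zero. The terms with $k\ge\ell$ have a sum comparable to $n\delta^\ell=(d/n^{2-4/\ell})^{\ell/4}$. This proves the first statement. If $n\delta^\ell\to\infty$, then $\eps^*\to\infty$ and the last assertion of Theorem \ref{T:main} applies.
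\end{proof}

\begin{proof}[Proof of Corollary \ref{C:quantum}]
Here $d/n^2\le t^{-2}\le n^{-2\eta}$. The isometry $B\mapsto B\otimes I_t/\sqrt t$ multiplies $T_k$ by $t^{1-k/2}$. Hence $n^{1-k/2}\norm{T_k}\le st^{2-k}$, and by \eqref{E:clique} this is sharp up to a constant if $s\ge3$. Proposition \ref{P:cumulants} shows that $\eps$ is comparable to $st^{2-\ell}$, up to an additive $o(1)$. Now apply Theorem \ref{T:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:corner}]
The first statement follows as in Corollary \ref{C:threshold}, because $d=k^2-1$ and $V\supseteq V_k$ for $k\ge3$.

For the second, let $H=\sqrt{N/n}\,A_k$, and let $G$ be a standard Gaussian vector in $M_k^{sa}(\F)$. The components of $H$ and $G$ along $I_k/\sqrt k$ have second moments at most $1$, by \eqref{E:schur}. Applying Theorem \ref{T:general} to the traceless parts gives a coupling with
\[
\E\norm{H-G}^2\le C(1+k^3m_4/n).
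\]
By the Hoffman--Wielandt inequality, the $W_2$ distance between the spectral measures of $H/\sqrt k$ and $G/\sqrt k$ is at most $\norm{H-G}/k$, which tends to zero in probability. By Wigner's theorem, the spectral measure of $G/\sqrt k$ converges to the semicircle law of variance $\beta/2$. Since $N/n^2\to\beta/2$, the result follows.
\end{proof}

\end{document}
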